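\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A short proof of the dilation inequality for Borel sets and $s$-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp inequality of Bobkov--Nazarov and Fradelizi
between the $s$-concave measures of a Borel set and of its dilation. The
one-dimensional case, which was the delicate part of the earlier proofs, is
obtained for all $s\le1$ at once by integrating one inequality between lengths of
level sets of the density. The reduction to dimension one is proved directly, and
no localization theorem is quoted.
\end{abstract}

\section{Introduction}

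The aim of this note is to give a simple proof of the dilation inequality for
$s$-concave probabilities, which is the main theorem of Fradelizi's paper
\cite{F}. This inequality is the source of the deviation and Kahane--Khintchine
type inequalities of that paper. Our observation is that, on the line, it follows
from the classical level set proof of the Borell--Brascamp--Lieb inequality, with
one additional subtraction. The argument applies to every $s$-concave density on a
segment, so only the most elementary part of the localization method is needed in
$\R^n$.

\medskip

We begin with some notation. Let $s\in(-\infty,1]$. A probability $\mu$ on $\R^n$
is \emph{$s$-concave} if
\[
\mu\big(\la X+(1-\la)Y\big)\ge\big(\la\mu(X)^s+(1-\la)\mu(Y)^s\big)^{1/s}
\]
for $0<\la<1$ and all compact sets $X,Y$ of positive measure. A positive function
$\psi$ on a convex set is \emph{$\ga$-concave} if
$\psi(\la x+(1-\la)y)\ge(\la\psi(x)^\ga+(1-\la)\psi(y)^\ga)^{1/\ga}$ for all $x,y$
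and $0<\la<1$. The means of order $0$ and $+\infty$ are the geometric mean and the
maximum. Apart from standard measure theory, the only result we use without proof
is Borell's description of these measures.

\medskip\noindent
{\bf Theorem} \cite{Bor2}. {\it Let $\mu$ be an $s$-concave probability on $\R^n$
which is not a Dirac mass. Let $G$ be the affine hull of its (convex) support and
$d=\dim G$. Then $s\le1/d$, and $\mu$ has a density with respect to Lebesgue
measure on $G$ which is positive, finite and $\ga$-concave on the relative interior
of the support, with $\ga=s/(1-sd)\in(-1/d,+\infty]$.}
\medskip

An \emph{interval} is a bounded convex subset of a line in $\R^n$, and $|\cdot|$
denotes one-dimensional Lebesgue measure. Throughout, we fix $t>1$ and write, for
$x,y>0$,
\[
\theta=\frac2{t+1}\in(0,1),\qquad
M_p(x,y)=\big(\theta x^p+(1-\theta)y^p\big)^{1/p}.
\]
The \emph{$t$-dilation} of a Borel set $F\subset\R^n$ is
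\[
F_t=\{x\in\R^n;\ |F\cap I|>\theta|I|\ \hbox{ for some interval } I\ni x\},
\]
and $F_t^c$ is its complement. If $F$ is open, convex and symmetric about the
origin, then $F_t=tF$ (see \cite{F}).

The comparison of $\mu(F)$ and $\mu(tF)$ for symmetric convex sets goes back to
Borell \cite{Bor1}, in 1974. The sharp bound was found by localization, in 1993 by
Lov\'asz and Simonovits \cite{LS} for $s=0$ and in 1999 by Gu\'edon \cite{G} for
$s$-concave measures. Nazarov, Sodin and Volberg \cite{NSV} then introduced an
equivalent form of the dilation of a general set and settled the case $s=0$. The
following statement was conjectured by Bobkov \cite{B}, and proved independently by
Bobkov and Nazarov \cite{BN} and by Fradelizi \cite{F}.

\begin{Thm}\label{Main}
Let $F\subset\R^n$ be a Borel set, $t>1$ and $s\in(-\infty,1]$. Let $\mu$ be an
$s$-concave probability, other than a Dirac mass at a point of $F\setminus F_t$.
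If $\mu(F_t)<1$, then
\begin{equation}\label{mainineq}
\mu(F^c)\ \ge\ M_s\big(\mu(F_t^c),1\big)
=\left(\frac2{t+1}\,\mu(F_t^c)^s+\frac{t-1}{t+1}\right)^{1/s}.
\end{equation}
\end{Thm}

The proviso on Dirac masses is not written in the 2008 preprint of \cite{F}, but it
cannot be omitted. In the excluded case, for instance $F=\{0\}$ and $\mu=\delta_0$,
inequality (\ref{mainineq}) would read $0\ge1$. The proviso becomes empty if one
uses $F\cup F_t$ as the dilation, as in \cite{T}, and that version follows at once
from Theorem~\ref{Main}.

Equality can hold for every $s$ and $t$. Take $\mu$ on $[0,+\infty)$ with
$\mu([x,+\infty))=\max(1-sx,0)^{1/s}$, read as $e^{-x}$ if $s=0$, and take
$F=[0,\theta L]$ with $L>0$ and $sL<1$. Then $F_t\cap[0,+\infty)=[0,L)$ and the two
sides of (\ref{mainineq}) agree.

\medskip

The earlier proofs that we know all reduce the problem to the line, where
substantial work remains. Nazarov, Sodin and Volberg treat $s=0$ by means of four
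auxiliary numerical inequalities, a rearrangement and a comparison with exponential
densities, and they invite the reader to look for a nicer proof. For
$s\le\frac12$, Fradelizi uses the classification of extreme points from \cite{FG}
to obtain a monotone density. He then adjusts the endpoints, treats the increasing
and decreasing cases separately, and recombines the components of $F_t$ by a
convexity argument. For $\frac12<s\le1$ he refers to an adaptation of the
computations in \cite{NSV}. Bobkov and Melbourne \cite{BM}, who extended the
theorem to infinite dimensions, describe the one-dimensional case in
\cite{NSV,BN,F} as ``rather delicate''. The proof below replaces this
one-dimensional analysis by the single inequality (\ref{key}).

In section 2 we record two elementary properties of the dilation. Section 3
contains the proof of Theorem~\ref{Main}.

\section{Dilation of a set along lines}

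The first fact takes care of measurability and of the part of $F$ outside $F_t$.

\begin{Fact}\label{null}
The set $F_t$ is universally measurable, and $\mu(F\setminus F_t)=0$ for every
$\mu$ as in Theorem~\ref{Main}.
\end{Fact}

\noindent{\bf Proof:}
The triples $(a,b,\la)\in\R^n\times\R^n\times[0,1]$ with $a\ne b$ and
$\int_0^1{\bf 1}_F(a+r(b-a))\,dr>\theta$ form a Borel set. Its image under the
continuous map $(a,b,\la)\mapsto a+\la(b-a)$ is $F_t$. So $F_t$ is analytic, and
therefore universally measurable.

Since $\theta<1$, Lebesgue's density theorem shows that $F\setminus F_t$ meets each
line in a set of length zero. If $\mu$ is not a Dirac mass, it has a density on an
affine subspace of positive dimension, and Fubini's theorem gives
$\mu(F\setminus F_t)=0$. For a Dirac mass this holds by hypothesis.
\qed

The second fact is the way the dilation enters the main estimate. The splitting
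into components is also used in \cite{NSV} and \cite{F}.

\begin{Fact}\label{length}
Let $B\subset F_t^c$ be closed and let $I$ be an interval which meets $B$. Then
\[
|F\cap I|\le\theta\,|I\setminus B|.
\]
\end{Fact}

\noindent{\bf Proof:}
The set $I\setminus B$ is a relatively open proper subset of $I$. Hence it is a
countable disjoint union of intervals $J$, each with an endpoint in $B$. This
endpoint is not in $F_t$, so the definition of $F_t$, applied to the closure of
$J$, gives $|F\cap J|\le\theta|J|$. We sum over $J$. The remaining set
$F\cap I\cap B$ lies in $F\setminus F_t$, so it has length zero by the preceding
proof.
\qed

\section{Proof of Theorem \ref{Main}}

The proof has two steps. The first is a known argument, which we include in full.
It is the bisection of \cite{LS}, applied once to an extremal measure as in the
first part of the proof of Fradelizi and Gu\'edon \cite{FG} (see also \cite{BM}).
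We use the barycenter in place of the Krein--Milman theorem. The second step
borrows the matching of level sets by which Henstock and Macbeath \cite{HM} and
Brascamp and Lieb \cite{BL} proved functional Brunn--Minkowski inequalities. What
appears to be new is its combination with Fact~\ref{length}.

We first recall two standard stability properties (see \cite{Bor1}).

\begin{Fact}\label{stable}
The class of $s$-concave probabilities is stable under conditioning on a closed
convex set of positive measure, and under weak limits.
\end{Fact}

\noindent{\bf Proof:}
Let $X,Y$ be compact and $Z=\la X+(1-\la)Y$. If $K$ is convex, then
$Z\cap K\supset\la(X\cap K)+(1-\la)(Y\cap K)$, which gives the first assertion. For
the second, the closed $\e$-neighbourhoods satisfy $Z^\e=\la X^\e+(1-\la)Y^\e$. If
$\nu_k\to\nu$ weakly, then $\limsup\nu_k(Z^\e)\le\nu(Z^\e)$, while
$\liminf\nu_k(X^\e)\ge\nu(X)$ and $\liminf\nu_k(Y^\e)\ge\nu(Y)$. Apply the
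$s$-concavity of $\nu_k$ to $X^\e$ and $Y^\e$, then let $k\to\infty$ and $\e\to0$.
\qed

\noindent{\bf Step 1: Reduction to a segment.}
\medskip

By Fact~\ref{null} and inner regularity, it suffices to prove that
\begin{equation}\label{compact}
1-\mu(A)\ge M_s\big(\mu(B),1\big)
\end{equation}
for all compact sets $A\subset F\cap F_t$ and $B\subset F_t^c$ with $\mu(B)>0$.
Conditioning $\mu$ on balls whose radii tend to infinity, we may assume that $\mu$
is supported in a closed ball $K$.

Let $P$ be the set of $s$-concave probabilities $\nu$ supported in $K$ such that
$\nu(B)\ge\mu(B)$. Since $A$ and $B$ are closed, $\nu(A)$ and $\nu(B)$ are weakly
upper semi-continuous functions of $\nu$. Together with Fact~\ref{stable}, this
shows that $P$ is weakly compact, and that the maximizers of $\nu(A)$ in $P$ form a
non-empty compact set. \emph{Choose a maximizer $\nu$ whose barycenter $z$ has the
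largest Euclidean norm.} We claim that the support of $\nu$ is a point or a
segment.

Suppose not, and let $S$ be the unit circle of a two-dimensional linear subspace
parallel to the affine hull of the support. For $u\in S$, the function
$\langle x-z,u\rangle$ has mean zero under $\nu$, and by Borell's theorem it is
non-zero $\nu$-almost everywhere. Thus the half-spaces
$H_u=\{x;\ \langle x-z,u\rangle\ge0\}$ have positive measure and null boundary. The
function
\[
u\longmapsto\int_{H_u}\big({\bf 1}_B-\nu(B)\big)\,d\nu
\]
is then continuous and odd on $S$, so it vanishes at some $u$. For this $u$, the
conditional measures $\nu_\pm=\nu(\,\cdot\mid H_{\pm u})$ satisfy
$\nu_\pm(B)=\nu(B)$, and so belong to $P$. As
$\nu=\nu(H_u)\nu_++\nu(H_{-u})\nu_-$, both are maximizers. Their barycenters lie
strictly on opposite sides of $\partial H_u$, and $z$ is in the open segment
between them. One of them therefore has larger norm than $z$. This contradiction
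proves the claim.

Since $\nu(A)\ge\mu(A)$ and $\nu(B)\ge\mu(B)>0$, it is enough to prove
(\ref{compact}) for $\nu$. If $\nu$ is a Dirac mass, it sits in $B$, which is
disjoint from $A$, and both sides equal $1$. Otherwise, as $A\subset F$, it is
enough to show that $\nu(F^c)\ge M_s(\nu(B),1)$.

\medskip
\noindent{\bf Step 2: Proof on a segment.}
\medskip

We identify the line carrying $\nu$ with $\R$ and intersect all sets with it. By
Borell's theorem, $\nu$ has a density $\psi$ which is positive and $\ga$-concave on
a bounded open interval and zero elsewhere, with $\ga=s/(1-s)\in(-1,+\infty]$. This
density is bounded. Indeed $1/\psi$ is convex, because $\ga>-1$. If its infimum
were $0$, we would have $\psi(x)\ge c/|x-a|$ near an endpoint $a$, for some $c>0$,
and $\psi$ would not be integrable. Put
\[
\alpha=\sup_B\psi,\qquad \beta=\sup\psi,\qquad m=M_\ga(\alpha,\beta),
\]
so that $0<\alpha\le m\le\beta$. The level sets $I(h)=\{\psi>h\}$, $h>0$, are
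intervals.

Fix $0<r<1$. Then $I(r\alpha)$ meets $B$, the interval $I(r\beta)$ is non-empty,
and
\[
\theta\,I(r\alpha)+(1-\theta)\,I(r\beta)\ \subset\ I(rm)\ \subset\ I(r\alpha).
\]
The first inclusion follows from the $\ga$-concavity of $\psi$, and the second from
$m\ge\alpha$. Using both inclusions, and Fact~\ref{length} for $I(r\alpha)$, we get
\begin{align}
|I(rm)\setminus F|
&\ge |I(rm)|-|F\cap I(r\alpha)|\notag\\
&\ge \theta\,|I(r\alpha)|+(1-\theta)\,|I(r\beta)|
      -\theta\,|I(r\alpha)\setminus B|\notag\\
&= \theta\,|I(r\alpha)\cap B|+(1-\theta)\,|I(r\beta)|.\label{key}
\end{align}
For a Borel set $E$ and $h>0$, Fubini's theorem gives
\[
\int_0^1|I(rh)\cap E|\,dr=\frac1h\int_E\min(\psi,h)\,dx\le\frac{\nu(E)}h,
\]
with equality when $\psi\le h$ on $E$. Integrating (\ref{key}) over $r\in(0,1)$, we
therefore obtain
\[
\frac{\nu(F^c)}m\ \ge\ \theta\,\frac{\nu(B)}\alpha+(1-\theta)\,\frac1\beta .
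\]
By H\"older's inequality,
\[
\nu(F^c)\ \ge\ M_\ga(\alpha,\beta)\,
M_1\Big(\frac{\nu(B)}\alpha,\frac1\beta\Big)\ \ge\ M_s\big(\nu(B),1\big),
\]
and Theorem~\ref{Main} is proved.
\qed

\noindent{\bf Remark:}
The form of H\"older's inequality used in the last line is
$M_\ga(\alpha,\beta)\,M_1(x/\alpha,y/\beta)\ge M_s(x,y)$, and it holds for every
$s\le1$. For $0<s<1$ it is the usual inequality, with
$\frac1s=\frac1\ga+1$. For $s<0$ it can be rewritten as
\[
M_{-\ga}(1/\alpha,1/\beta)\le M_{-s}(1/x,1/y)\,M_1(x/\alpha,y/\beta),
\]
which is again the usual inequality, with $\frac1{-\ga}=\frac1{-s}+1$. The values
$s=0$ and $s=1$ follow by continuity.

\end{document}
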